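\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\def\cu{\mathrm{cu}}
\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\g{\gamma}
\def\G{\Gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\t{\tau}
\def\l{\lambda}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\kk{\mathbf k}
\def\nn{\mathbf n}
\def\cc{\mathcal C}
\def\cf{\mathcal F}
\def\ch{\mathcal H}
\def\cn{\mathcal N}
\def\co{\mathcal O}
\def\ct{\mathcal T}
\def\cU{\mathcal U}
\def\tW{\tilde W}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
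\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Pro-$p$ Hecke algebras]{Cocenters and Hochschild homology of pro-$p$ Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ch=\ch(0,c)$ be a pro-$p$ Hecke algebra of a Coxeter group of finite rank, over a commutative ring. We prove that the cyclic-shift classes of minimal length elements give a basis of its cocenter. This answers a question of He and Nie. We also decompose the Hochschild homology of $\ch$, in all degrees, into cuspidal summands coming from finite pro-$p$ Hecke algebras. For $c=0$ we compute it in terms of root valuation strata.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} The pro-$p$ Iwahori-Hecke algebra of a reductive $p$-adic group has a basis $(T_g)$ indexed by an extension $\tW(1)$ of the Iwahori-Weyl group $\tW=W\rtimes\Omega$ by a finite abelian group $Z$. Vign\'eras \cite{V} placed it in a family of algebras $\ch(q,c)$, defined for any Coxeter group $W$. The members that occur in characteristic $p$ have the form $\ch=\ch(0,c)$.

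For finite or affine $W$, He and Nie \cite[Theorem 0.1]{HN4} showed that the minimal length elements span the cocenter $\overline\ch=\ch/[\ch,\ch]$. They deduced a basis of the Grothendieck group and a character criterion for supersingular modules. In \cite[\S2.2]{HN4} they asked whether the spanning set, taken up to cyclic shifts, is a basis.

\subsection{} The answer was known for $0$-Hecke algebras, where $Z$ is trivial, in finite type \cite{He} and in affine type \cite{HN3}. For the generic Iwahori-Hecke algebra with invertible parameter, the cocenter has a basis indexed by conjugacy classes. This is due to Geck and Pfeiffer \cite{GP} in finite type, to He and Nie \cite{HN2} in affine type, and to He and Schremmer \cite{HS} for Weyl groups of Kac-Moody groups. At $q=0$ the situation is different. Conjugate elements of minimal length may have distinct images, and characters do not separate the cocenter.

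We answer the question for all Coxeter groups of finite rank (see Theorem \ref{basis}). When $Z$ is nontrivial, the definition of cyclic shift needs a small correction, explained in \S\ref{shift}.

\begin{thm}\label{A}
Let $W$ be any Coxeter group of finite rank and $\kk$ any commutative ring. For every $c$, the cocenter of $\ch(0,c)$ is a free $\kk$-module with basis $(T_\Sigma)$, where $\Sigma$ runs over the cyclic-shift classes of minimal length elements of $\tW(1)$.
\end{thm}

\subsection{} The cocenter is the Hochschild homology in degree zero. We obtain Theorem \ref{A} from a result valid in every degree.

In \S\ref{datum} we attach to $\tW$ a set of combinatorial data $\d$. Each consists of a finite reflection subgroup $W_\d$, a coset $\xi$ of $W_\d$ and a region of the Tits cone. It determines a finite pro-$p$ Hecke algebra $\ch_\d$ and a direct summand $HH_*(\ch_\d)^\cu_\xi$ of its Hochschild homology, the cuspidal part supported on $\xi$. We prove the following (see Theorem \ref{decomp}).

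\begin{thm}\label{B}
For every $W$, $\kk$ and $c$ as above,
$$HH_*(\ch(0,c))\cong\bigoplus_\d HH_*(\ch_\d)^\cu_\xi,$$
where $\d$ runs over the conjugacy classes of data. The same holds for cyclic homology.
\end{thm}

In affine type the summands are grouped by the standard pairs $(J,\G)$ that also organize the basis of the Grothendieck group in \cite[Theorem 0.2]{HN4}. See Corollary \ref{affine}.

Earlier decompositions of this kind include those of Burghelea \cite{Bu} for group algebras and of Li, Nadler and Yun \cite{LNY} for the affine Hecke category. Solleveld \cite{So} computed the Hochschild homology of complex affine Hecke algebras with positive parameters.

\subsection{} Both theorems rest on a computation for the algebra $\ch(0,0)$. For $g\in\tW(1)$ we consider a space of Puiseux series twisted by $g$. We cut it into strata $X_{g,\nn}$ according to the valuations of the roots. For finite Weyl groups these are the root valuation strata of Goresky, Kottwitz and MacPherson \cite{GKM}, except that our constant terms are real. The result is as follows (see Theorem \ref{strata}).

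\begin{thm}\label{C}
The group $HH_i(\ch(0,0))$ is the direct sum, over the conjugacy classes of pairs $(g,\nn)$, of the equivariant homology of $X_{g,\nn}$ in degree $i-\operatorname{codim}X_{g,\nn}$, twisted by the normal orientation. For arbitrary $(q,c)$, these groups form the first page of a spectral sequence converging to $HH_*(\ch(q,c))$.
\end{thm}

One point is left open. For $c\neq0$ the spectral sequence need not degenerate, and we do not obtain a closed formula for the cuspidal groups of the finite algebras $\ch_\d$ in positive degrees.

\subsection{} We regard a tensor in the Hochschild complex as a twisted loop in the Tits cone and let it evolve under the heat equation. By Sturm's theorem the number of crossings of each wall does not increase. Its limit can be read off from the Fourier series of the loop.

This is a loop space counterpart of the gradient flow of He and Nie \cite{HN1,HN2}, which Marquis \cite{Ma} extended to all Coxeter groups. The use of Sturm's theorem in the Morse theory of curves and braids is due to Angenent \cite{An} and to Ghrist, van den Berg and Vandervorst \cite{GVV}. The distinction between periodic and non-periodic roots is Krammer's \cite{Kr}. Root valuations are related to minimal lengths in \cite{Yun} and to braids in \cite{JKLT}. In rank one, Theorem \ref{C} is the known computation for dual numbers; compare \cite{HM}.

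Section 1 fixes notation and interprets the Hochschild complex through paths of chambers. Theorems \ref{C}, \ref{B} and \ref{A} are proved, in this order, in sections 2, 3 and 4. Section 5 specializes to affine type.

\section{Preliminary}

\subsection{}\label{setup} Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ct$ be its set of reflections. Let $\Omega$ be a group acting on $(W,S)$ and put $\tW=W\rtimes\Omega$. Let $G=\tW(1)$ be an extension of $\tW$ by a finite abelian group $Z$. We write $\bar g\in\tW$ for the image of $g\in G$, and $D(1)$ for the preimage of $D\subseteq\tW$.

The length $\ell$ is extended to $G$ so that $\Omega(1)$ has length zero. If $\bar g=w\t$ with $w\in W$ and $\t\in\Omega$, then $\supp(g)$ is the smallest $\t$-stable set $K\subseteq S$ with $w\in W_K$.

Fix a commutative ring $\kk$. For $t\in\ct(1)$ choose $q_t\in\kk$ and $c_t\in\kk[Z]$ with
$$q_{gtg\i}=q_{tz}=q_t,\qquad c_{gtg\i}=gc_tg\i,\qquad c_{tz}=c_tz\qquad(g\in G,\ z\in Z).$$
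By \cite[Theorem 2.4]{V}, there is a $\kk$-algebra $\ch(q,c)$ with basis $(T_g)_{g\in G}$ such that
$$T_aT_b=T_{ab}\ \text{ if }\ell(ab)=\ell(a)+\ell(b),\qquad T_s^2=q_sT_{s^2}+c_sT_s\ \text{ for }s\in S(1).$$
We put $\ch=\ch(0,c)$ and $\cn=\ch(0,0)$. Note that $\ch(1,0)=\kk[G]$. As in \cite{HN4}, $\ch$ is called \emph{finite} if $W$ is finite. The group $\Omega$ may still be infinite.

We extend $g\mapsto T_g$ linearly to $\kk[G]$. For $t\in\ct$ with lift $\dot t$, the element $\kappa_t=c_{\dot t}\dot t\i\in\kk[G]$ does not depend on the lift. It is supported over $t$, and $g\kappa_tg\i=\kappa_{\bar gt\bar g\i}$. Giving $c$ is therefore the same as giving a conjugation-invariant function $\ct(1)\to\kk$.

\subsection{}\label{shift} Let $G_{\min}$ be the set of elements having minimal length in their conjugacy class. Let $\approx$ be the equivalence relation on $G_{\min}$ generated by
$$ab\approx ba\quad\text{whenever $ab\in G_{\min}$ and $\ell(ab)=\ell(a)+\ell(b)$}.$$
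Its classes are the \emph{cyclic-shift classes}, and they form a set $\Cyc(G_{\min})$. For $\Sigma\in\Cyc(G_{\min})$, the $T_g$ with $g\in\Sigma$ have a common image $T_\Sigma$ in the cocenter of $\ch(q,c)$.

\begin{rmk}
In \cite[\S2.1]{HN4} every length-preserving conjugation by $s\in S(1)$ is allowed. For $Z=1$ this gives the same relation on $G_{\min}$, but in general it is too coarse. Suppose $\Omega=1$ and $szs\i\ne z$ for some $z\in Z$. The homomorphism $\ch\to\kk[Z]$ killing all $T_g$ of positive length separates $T_z$ from $T_{szs\i}$. So \cite[Corollary 2.2]{HN4}, and the question that depends on it, must be read with the definition above.
\end{rmk}

\subsection{}\label{cone} Let $\Phi$ be the root system of the geometric representation of $W$, and let $V$ be the dual representation. Roots are linear forms on $V$. The group $\Omega$ acts by permuting the simple roots, and $G$ acts through $\tW$. We identify a reflection with its wall in $V$.

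Let $C$ be the open fundamental chamber, and let $\rho\in C$ be the point where all simple roots equal $1$. For a chamber $D=xC$ put $\rho_D=x\rho$. The number of walls separating $xC$ from $yC$ is $\ell(x\i y)$.

Let $U$ be the interior of the Tits cone. We use the following standard facts \cite[\S2.6]{AB}. The set $U$ is an open convex cone, equal to $V$ if $W$ is finite. The walls are locally finite in $U$, and their complement is the union of the chambers. Points of $U$ have finite stabilizers in $W$. Moreover:

(a) \emph{Only finitely many roots take a value in $[-1,1]$ on a given compact set $K\subset U$.}

Indeed, $W$ is discrete in $GL(V)$, so a sequence of distinct roots tends to infinity. If (a) failed, walls would accumulate at a point of $K$.

A subgroup $W'\subseteq W$ generated by reflections is a Coxeter group with set of reflections $\ct\cap W'$ \cite{Dy}. We take as its fundamental chamber the one containing $C$. If $W'$ is finite with roots $\Phi'$, then $V/\Phi'^\perp$ is the space $V$ attached to $W'$.

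\subsection{}\label{paths} Fix $w\in\tW$, and let $\co_w$ be the set of $\langle w\rangle$-orbits on $\ct$. Walls in finite orbits, and their roots, are called \emph{periodic}. Let $\Phi_w$ be the set of periodic roots. Since they span a finite-dimensional space, some power of $w$ fixes all of them. Hence the periodic reflections are exactly the reflections in the group that they generate.

A \emph{$w$-path} is a sequence of chambers $(C_0,\dots,C_m)$, extended to all integer indices by $C_{i+m+1}=wC_i$. Its \emph{crossing vector} is the finitely supported function $\nn:\co_w\to\NN$ given by
$$\nn(o)=\sum_{i=0}^m\sharp\{t\in o;\ t\text{ separates $C_i$ from $C_{i+1}$}\}.$$
Put $|\nn|=\sum_o\nn(o)$. We order such functions pointwise.

Deleting a chamber lowers each $\nn(o)$ by an even number, possibly zero. So the parity $\e_w(o)\in\{0,1\}$ of $\nn(o)$ does not depend on the path. If $o$ is infinite, $\nn(o)$ is the number of times the extended path crosses a given wall $t\in o$. Thus $\e_w(o)=1$ exactly when the two ends of the path lie on opposite sides of $t$.

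Only finitely many orbits contain a wall separating two of the chambers $w^kC$. An infinite orbit contributes $k\e_w(o)+O(1)$ to $\ell(w^k)$, and a finite orbit contributes $O(1)$. Hence
\[\tag{a}\ell_\infty(w):=\lim_{k\to\infty}\ell(w^k)/k=\sum_{o\text{ infinite}}\e_w(o).\]

The $w$-paths are the simplices of a simplicial set $E_w$, in which faces delete a chamber and degeneracies repeat one. Let $\mathcal D$ be a finite set of finitely supported functions $\co_w\to\NN$ which is a lower set for our order. The paths with crossing vector in $\mathcal D$ form a simplicial subset $E_w^{\mathcal D}$. In particular we have $E_w^{\le\nn}$ and $E_w^{<\nn}$.

\subsection{}\label{complex} Let $\cc(A)$ denote the Hochschild complex of a $\kk$-algebra $A$, with $\cc_m(A)=A^{\otimes(m+1)}$. For a tuple $(g;x_0,\dots,x_m)$ of elements of $G$, put
$$[g;x_0,\dots,x_m]=T_{x_m\i gx_0}\otimes T_{x_0\i x_1}\otimes\cdots\otimes T_{x_{m-1}\i x_m}.$$
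These tensors form a basis of $\cc_m(\ch(q,c))$, indexed by the orbits of the action $y(g;x_i)=(ygy\i;yx_i)$ of $G$.

The crossing vector $\nn$ of a tuple is that of the $\bar g$-path $(x_iC)$. Then $|\nn|$ is the total length of the tensor. Total length defines an exhaustive filtration of $\cc(\ch(q,c))$, bounded below, with associated graded complex $\cc(\cn)$.

In $\cc(\cn)$ the $i$-th face deletes $x_i$ if this preserves $\nn$, and is zero otherwise. So $\cc(\cn)$ is a direct sum of complexes $\cc(\cn)_{g,\nn}$, indexed by the conjugacy classes of pairs $(g,\nn)$. Let $G_{g,\nn}$ be the stabilizer of the pair and $w=\bar g$. We claim that
\[\tag{a}H_*(\cc(\cn)_{g,\nn})\cong H_*^{G_{g,\nn}}(E_w^{\le\nn},E_w^{<\nn};\kk),\]
where the right side is Borel equivariant homology.

To see this, define $\tilde E_w^{\mathcal D}$ like $E_w^{\mathcal D}$, using tuples in $G$ in place of chambers. The map $\tilde E_w^{\mathcal D}\to E_w^{\mathcal D}$ is a homotopy equivalence. Indeed, a choice of one element over each chamber gives a section, and the usual prism homotopy preserves crossing vectors. The group $G_{g,\nn}$ acts freely on $\tilde E_w^{\le\nn}$. Finally, $\cc(\cn)_{g,\nn}$ is the complex of coinvariants of the chain complex of the pair $(\tilde E_w^{\le\nn},\tilde E_w^{<\nn})$. This proves (a).

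\section{Root valuation strata}

\subsection{}\label{X} Fix $w\in\tW$. Let $V_w=V/\Phi_w^\perp$ and let $U_w$ be the image of $U$ in $V_w$. The action of $w$ on $V_w$ has finite order. Let $\hat X_w$ be the real vector space, with the product topology, of formal series
$$v=\sum_{r\in\QQ_{\ge0}}v_rz^r,\qquad v_0\in V_w,\quad v_r\in V_w\otimes\CC,\quad wv_r=e^{2\pi ir}v_r.$$
Let $X_w$ be the open convex subset where $v_0\in U_w$. It is nonempty, by averaging over $\langle w\rangle$.

For $v\in X_w$ define $\nn_v:\co_w\to\NN\cup\{\infty\}$ by
$$\nn_v(o)=\begin{cases}2\,\sharp o\cdot\val\a(v),&\text{if $o$ is finite and $\a$ is a root of a wall in $o$};\\ \e_w(o),&\text{if $o$ is infinite}.\end{cases}$$
Here $\val\a(v)$ is the least $r$ with $\a(v_r)\neq0$. The roots of positive valuation vanish at a point of $U$. Therefore:

(a) \emph{The periodic reflections in the support of $\nn_v$ generate a finite group.}

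For finitely supported $\nn:\co_w\to\NN$, the \emph{root valuation stratum} $X_{w,\nn}$ is the set of $v$ with $\nn_v=\nn$. For $\mathcal D$ as in \S\ref{paths}, the set $X_w^{\mathcal D}=\{v;\ \nn_v\in\mathcal D\}$ is open.

Suppose $X_{w,\nn}\ne\emptyset$. Then $X_{w,\nn}$ is the intersection of $X_w^{\le\nn}$ with the linear subspace $L\subseteq\hat X_w$ defined by the inequalities $2\,\sharp o\cdot\val\a(v)\ge\nn(o)$ for finite $o$. Let $d(w,\nn)=\dim_\RR\hat X_w/L$, which is finite.

We use $g$ in place of $\bar g$ in all this notation. Let $\kk_{\rm or}$ denote $\kk$, with $G_{g,\nn}$ acting by the sign of its determinant on $\hat X_g/L$.

\begin{thm}\label{strata}
For every $i$,
$$HH_i(\cn)\cong\bigoplus_{(g,\nn)}H^{G_{g,\nn}}_{i-d(g,\nn)}(X_{g,\nn};\kk_{\rm or}),$$
where $(g,\nn)$ runs over the conjugacy classes of pairs with nonempty stratum. For any $(q,c)$, the length filtration gives a spectral sequence with this first page, converging to $HH_*(\ch(q,c))$.
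\end{thm}

\subsection{} A \emph{loop} is a piecewise continuous, right-continuous map $\g:\RR\to U$ such that $\g(u+1)=w\g(u)$ and $\g([0,1])$ has compact closure in $U$. The projection $\bar\g$ of $\g$ to $V_w$ has some integer period $N$. Define $\cf\g\in X_w$ by
$$(\cf\g)_r=\frac1N\int_0^N\bar\g(u)e^{-2\pi iru}\,du\qquad(r\in\tfrac1N\NN),$$
the other coefficients being zero.

A loop is \emph{tame} if it stays in one chamber on each interval of the complement of a locally finite subset of $\RR$. The chambers that it visits form a $w$-path, with crossing vector $\nn_\g$. Let $\a$ be a root of a wall in $o$. If $o$ is infinite, $\nn_\g(o)$ is the number of sign changes of $\a\circ\g$ on $\RR$. If $o$ is finite, it is half the number of sign changes on the circle $\RR/2\,\sharp o\,\ZZ$.

A \emph{step loop} is a tame loop with values among the points $\rho_D$. The points of $|E_w|$ correspond bijectively to step loops: the point of $(C_0,\dots,C_m)$ with barycentric coordinates $(a_i)$ takes the values $\rho_{C_i}$ on consecutive subintervals of $[0,1)$ of lengths $a_i$.

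\begin{prop}\label{fourier}
For every finite lower set $\mathcal D$, the map $\cf$ sends $|E_w^{\mathcal D}|$ to $X_w^{\mathcal D}$ and induces an isomorphism on integral homology.
\end{prop}

For $\l>0$, let $h_\l$ be convolution with $(4\pi\l)^{-1/2}e^{-u^2/4\l}$, and let $h_0$ be the identity. We use Sturm's theorem in the following form (see \cite{Po} and \cite[Chapters 5 and 9]{Ka}). \emph{If $f$ is a piecewise continuous real function of at most exponential growth, then $h_\l f$ has no more sign changes than $f$. If $f$ is periodic, the same holds for the number of sign changes per period.}

A loop $\g$ grows at most exponentially, and $U$ is open and convex. So $h_\l\g$ is a real analytic loop for $\l>0$. The operator $h_\l$ multiplies $(\cf\g)_r$ by $e^{-4\pi^2r^2\l}$.

\begin{lem}\label{heat}
Let $\g$ be a loop such that $\nn_{\cf\g}$ takes finite values.

(1) For $\l>0$ the loop $h_\l\g$ is tame, and its crossing vector is non-increasing in $\l$. If $\g$ is tame, this includes $\l=0$.

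(2) For $\l\gg0$ the loop $h_\l\g$ is transverse to all walls and has crossing vector $\nn_{\cf\g}$.

In particular $\nn_{\cf\g}\le\nn_\g$ for every tame loop $\g$.
\end{lem}

\begin{proof}
(1) No periodic root vanishes identically on $h_\l\g$, by the assumption. No other root does, since its infinitely many translates would all vanish at $h_\l\g(0)\in U$. Analyticity now gives tameness, and Sturm's theorem gives monotonicity.

(2) Let $K\subset U$ be a compact convex set containing $\g([0,1])$ and $\rho$. If no wall in $o$ meets $K$, the corresponding roots have constant sign on $\g$. They never vanish on $h_\l\g$, and $\nn_{\cf\g}(o)=0$. Only finitely many orbits remain, so we may treat them one at a time. Let $\a$ be a root of a wall in $o$ and put $f=\a\circ\g$.

Suppose $o$ is finite, and let $r=\val\a(\cf\g)$. Then $e^{4\pi^2r^2\l}h_\l f$ converges in $C^1$ as $\l\to\infty$. The limit is a nonzero constant if $r=0$, and a nonzero multiple of some $\cos(2\pi ru+\phi)$ if $r>0$. For large $\l$, the function $h_\l f$ therefore has $2r\,\sharp o$ zeros modulo $\sharp o\,\ZZ$, all simple.

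Suppose $o$ is infinite. By \S\ref{cone}(a), near each of $\pm\infty$ the function $f$ has constant sign and $|f|\ge1$. The two signs agree exactly when $\e_w(o)=0$. We may assume that the sign at $+\infty$ is positive.

If $\e_w(o)=0$, then $f\ge1$ outside a bounded interval. So $h_\l f\ge1-M\l^{-1/2}$ for a constant $M$, and this is positive for large $\l$.

If $\e_w(o)=1$, the same estimate applies to $f_1(u)=uf(u)$. Differentiating under the integral sign gives
$$\frac d{du}\Bigl(e^{u^2/4\l}\,h_\l f(u)\Bigr)=\frac1{2\l}\,e^{u^2/4\l}\,h_\l f_1(u)>0\qquad(\l\gg0).$$
So $h_\l f$ has at most one zero, and that zero is simple. By parity it has exactly one.

For the last assertion, let $\g$ be tame. A periodic root gives a nonzero periodic function on $\g$, which has a nonzero Fourier coefficient. So (1) and (2) apply.
\end{proof}

\subsection{Proof of Proposition \ref{fourier}} The first assertion follows from Lemma \ref{heat}.

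By a \emph{family} we mean loops $\g_k$, parametrized by a compact metric space and continuous in $k$ for the norm of $L^1[0,1]$, with all $\g_k([0,1])$ inside one compact subset of $U$. The map $\cf$ is continuous on families. Linear interpolation between two families gives a family.

If $(\g_k)$ is a family, so is $(h_\l\g_k)$, with $\l$ in a bounded interval $[0,\l_1]$. To check the compactness condition, split the convolution integral at $u\in[0,1]$ into the part over $[-1,2]$ and the rest. The first part lies in a fixed compact subset of $U$. The second lies in a bounded subset of $\overline U$, and $U+\overline U\subseteq U$.

Let $Y$ be the set of tame loops with crossing vector in $\mathcal D$. By Lemma \ref{heat}, $Y$ is stable under $h_\l$ and $\cf(Y)\subseteq X_w^{\mathcal D}$. For $\g\in Y$, let $\st\g$ be the step loop that visits the same chambers at the same times. The segment from $\g$ to $\st\g$ lies in $Y$.

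(a) \emph{For a family in $Y$, the map $k\mapsto\st\g_k\in|E_w^{\mathcal D}|$ is continuous.}

Indeed, on $[0,1]$ the family meets finitely many chambers and changes chamber a bounded number of times. So the image lies in a finite subcomplex, whose topology is the $L^1$ topology. Continuity follows by passing to almost everywhere convergent subsequences, since a tame loop lies in an open chamber almost everywhere.

(b) \emph{If $(\g_k)$ is a family with all $\cf\g_k\in X_w^{\mathcal D}$, then $h_\l\g_k\in Y$ for all $k$ once $\l$ is large enough.}

For a given $k$, choose $\l>0$ as in Lemma \ref{heat}(2). The loop $h_\l\g_k$ depends continuously on $k$ in the $C^1$ topology on bounded intervals. By transversality, nearby parameters give the same crossing vector at time $\l$. They remain in $Y$ at later times by Lemma \ref{heat}(1). Compactness gives (b).

Now let $K\subseteq X_w^{\mathcal D}$ be compact, and choose $b$ with $b\ge|\nn|$ for all $\nn\in\mathcal D$. Membership in $X_w^{\mathcal D}$ depends only on the coefficients $v_r$ with $r\le b$. It is unchanged if those with $r>0$ are multiplied by positive numbers.

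Choose a linear section $j_1:V_w\to V$. Choose also a continuous section $j_0:U_w\to U$, which exists by convexity and a partition of unity. For $v\in K$ and $u\in[0,1)$ put
$$\sigma(v)(u)=j_0(v_0)+2\eta\,j_1\Bigl(\operatorname{Re}\sum_{0<r\le b}v_re^{2\pi iru}\Bigr),$$
and extend by $\sigma(v)(u+1)=w\sigma(v)(u)$. For small $\eta>0$ this is a family, and
$$\cf\sigma(v)=v_0+\eta\sum_{0<r\le b}v_rz^r.$$
By (a) and (b), for some $\l$ we get a continuous map $\Psi=\st\circ h_\l\circ\sigma:K\to|E_w^{\mathcal D}|$.

The map $\cf\Psi$ is homotopic in $X_w^{\mathcal D}$ to $\cf h_\l\sigma$, and then to the inclusion of $K$. Both homotopies are linear. Hence $\cf$ is surjective on homology.

Let $B\subseteq|E_w^{\mathcal D}|$ be a finite subcomplex with $\cf(B)\subseteq K$. For $\g\in B$, the segment from $\g$ to $\sigma(\cf\g)$ has Fourier transforms in $X_w^{\mathcal D}$. By (b), there is $\l'\ge\l$ such that $h_{\l'}$ carries all these segments into $Y$. We obtain homotopies through families in $Y$:
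$$\g\ \simeq\ h_{\l'}\g\ \simeq\ h_{\l'}\sigma(\cf\g)\ \simeq\ h_\l\sigma(\cf\g).$$
Applying $\st$, we see that $\Psi\cf|_B$ is homotopic to the inclusion of $B$. So a cycle on $B$ whose image bounds in $K$ is a boundary in $|E_w^{\mathcal D}|$. As $B$ and $K$ may be taken arbitrarily large, $\cf$ is injective on homology.\qed

\subsection{Proof of Theorem \ref{strata}} Put $w=\bar g$. The map $\cf$ is $G_{g,\nn}$-equivariant. By \S\ref{complex}(a) and Proposition \ref{fourier},
$$H_*(\cc(\cn)_{g,\nn})\cong H_*^{G_{g,\nn}}(X_w^{\le\nn},X_w^{<\nn};\kk).$$
This is zero if $X_{w,\nn}=\emptyset$. Otherwise we discard the coefficients $v_r$ with $r>|\nn|$, which is an equivariant deformation retraction. Then $X_w^{\le\nn}$ becomes a finite-dimensional manifold. In it $X_{w,\nn}$ is a closed invariant submanifold, with complement $X_w^{<\nn}$ and normal space $\hat X_w/L$. The Thom isomorphism gives the formula. The last assertion follows from \S\ref{complex}.\qed

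\begin{rmk}
Let $G=W=\{1,s\}$ and $\kk=\ZZ$. For $n\ge1$, the stratum with $|\nn|=n$ has codimension $n-1$ and retracts onto a circle on which $s$ acts antipodally. It contributes $\ZZ$ in degrees $n-1$ and $n$ if $n$ is odd, and $\ZZ/2$ in degree $n-1$ if $n$ is even. This is the familiar homology of $\ZZ[T]/(T^2)$. On the other hand $\ch(0,-1)\cong\ZZ\times\ZZ$ has no higher homology. So the spectral sequence does not degenerate in general.
\end{rmk}

\subsection{} We now specialize to degree zero. For finite $W$, call $g$ \emph{elliptic} if $V^{\bar g}=0$. When $Z=1$, the next statement is contained in the theory of minimal length elements \cite{GP,GKP,HN1,HN2,Ma}.

\begin{cor}\label{zero}
(1) The $T_\Sigma$, $\Sigma\in\Cyc(G_{\min})$, form a basis of $\overline\cn$. They span the cocenter of every $\ch(q,c)$.

(2) Suppose $W$ is finite. An element $g\in G_{\min}$ is elliptic if and only if $\supp(g)=S$. The minimal length elements of an elliptic conjugacy class form a single cyclic-shift class.
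\end{cor}

\begin{proof}
(1) Put $w=\bar g$. Choosing coefficients outside countably many proper subspaces, we find $v\in X_w$ at which every periodic root has its least possible valuation. Put $\nn_w=\nn_v$. Then $X_{w,\nn_w}$ is the only stratum of codimension zero.

By Lemma \ref{heat}, every $w$-path has crossing vector at least $\nn_w$. By Proposition \ref{fourier}, equality holds for some path, and hence for a path with one chamber. Thus $|\nn_w|$ is the minimal length in the conjugacy class of $g$.

By Theorem \ref{strata}, only the complexes $\cc(\cn)_{g,\nn_w}$ contribute to $HH_0(\cn)$. In degree zero, such a complex has as basis the minimal length conjugates of $g$. Its boundaries are spanned by the elements $T_{ab}-T_{ba}$ of \S\ref{shift}. This gives the basis of $\overline\cn$. Spanning follows because $\overline\cn$ surjects onto $\gr\overline{\ch(q,c)}$.

(2) The support of $\nn_w$ consists of the walls containing $V^w$. These generate $W$ if and only if $V^w=0$. For $g\in G_{\min}$ they are the translates under $\langle w\rangle$ of the walls separating $C$ from $wC$, and so they generate $W_{\supp(g)}$.

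If $V^w=0$, then $X_{w,\nn_w}$ is the complement of finitely many proper complex subspaces in a complex vector space. It is connected, so $H_0(\cc(\cn)_{g,\nn_w})$ has rank one.
\end{proof}

\section{Reduction to finite pro-$p$ Hecke algebras}

In this section $q=0$.

\subsection{} We first describe the faces of $\cc(\ch)$. Let $x,y,y'\in G$. Let $D_0,\dots,D_k$ be a minimal gallery from $yC$ to $y'C$, crossing the walls $t_1,\dots,t_k$. Put $u_0=1$. Recursively, call $j$ a \emph{fold} if $t_j$ separates $u_{j-1}\i xC$ from $D_{j-1}$. Put $u_j=u_{j-1}t_j$ if $j$ is a fold, and $u_j=u_{j-1}$ otherwise.

Let $\kappa$ be the product of the $\kappa_{t_j}$ over the folds, taken in increasing order of $j$. It is supported over $u_k$.

\begin{lem}\label{fold}
We have $T_{x\i y}T_{y\i y'}=T_{x\i\kappa y'}$.
\end{lem}

\begin{proof}
Choose $y=y_0,y_1,\dots,y_k$ with $y_jC=D_j$ and $s_j=y_{j-1}\i y_j\in S(1)$. Then $T_{y\i y'}=T_{s_1}\cdots T_{s_k}T_{y_k\i y'}$, and the last factor has length zero.

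For $a\in G$ and $s\in S(1)$, the product $T_aT_s$ is $T_{as}$ if $\ell(as)>\ell(a)$, and $T_{ac_s}$ otherwise. Take $s=s_j$ and $a=x\i hy_{j-1}$ with $\bar h=u_{j-1}$. The second case occurs exactly when $j$ is a fold, and then $ac_s=x\i h\kappa_{t_j}y_j$. The lemma follows by induction on $j$.
\end{proof}

Taking $(x,y,y')=(x_{m-1},x_m,gx_0)$, we obtain the last face
$$d_m[g;x_0,\dots,x_m]=[\kappa g;x_0,\dots,x_{m-1}].$$
We call the tuples $(hg;x_0,\dots,x_{m-1})$ with $\bar h=u_k$ the \emph{folded tuples}.

The other faces are obtained from $d_m$ by composing with cyclic permutations of the tensor factors. These are generated by $(g;x_0,\dots,x_m)\mapsto(g;x_1,\dots,x_m,gx_0)$, which does not change the extended path. So it will always be enough to consider $d_m$.

If $W$ is finite, we call a tuple \emph{cuspidal} if the reflections in the support of its crossing vector generate $W$.

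\begin{lem}\label{cusp}
Suppose $W$ is finite. A tuple is cuspidal if and only if its folded tuples are. Hence the cuspidal tensors span a direct summand $\cc(\ch)^\cu$ of $\cc(\ch)$, with complement spanned by the other basis tensors. In degree zero, $T_g$ is cuspidal if and only if $\supp(g)=S$.
\end{lem}

\begin{proof}
For $a\in W$, give the step from $aC$ to $asC$ the type $s$. The action of $W$ preserves types. We may assume $x_0=1$. Join consecutive chambers of the path by minimal galleries, and let $K_0$ be the set of types in one period.

If $\bar g\in W\t$, the whole gallery has set of types $K=\bigcup_i\t^i(K_0)$. Since it passes through $C$, the reflections that it crosses generate $W_K$. So the tuple is cuspidal exactly when $K=S$.

Consider the set of types of a minimal gallery from $xC$ to $u_jD_j$. It is obtained from the corresponding set for $j-1$ by adding the type of the $j$-th step. At a fold this type is already present. So folding changes neither $K_0$ nor $\t$.
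\end{proof}

\subsection{}\label{datum} Now let $W$ be arbitrary. A \emph{datum} is a triple $\d=(W_\d,\xi,\cU)$, where
\begin{itemize}
\item $W_\d\subseteq W$ is a finite subgroup generated by reflections;
\item $\xi=W_\d w$ for some $w\in\tW$ normalizing $W_\d$;
\item $\cU$ is a connected component of the complement in $U$ of the $w$-periodic walls not in $W_\d$, and $\cU$ is stable under $W_\d$ and $w$.
\end{itemize}
All elements of $\xi$ have a common positive power. So they have the same periodic walls, and these include the walls of $W_\d$. They also have the same value of $\ell_\infty$, which we denote by $\ell_\infty(\xi)$.

Let $G_\d\subseteq G$ be the stabilizer of $\d$. It contains $W_\d(1)$ and $\xi(1)$. Its image in $\tW$ is $W_\d\rtimes\Omega_\d$, where $\Omega_\d$ is the stabilizer of the fundamental chamber $C_\d$ of $W_\d$. So $G_\d$ is a group of the kind considered in \S\ref{setup}. Restricting $c$ to the reflections of $W_\d$ defines a finite pro-$p$ Hecke algebra $\ch_\d$.

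The cuspidal tensors $[g;x_0,\dots,x_m]$ with $\bar g\in\xi$ span a direct summand $\cc(\ch_\d)^\cu_\xi$ of $\cc(\ch_\d)$. We denote its homology by $HH_*(\ch_\d)^\cu_\xi$, and filter it by the length function of $G_\d$ increased by $\ell_\infty(\xi)$.

Consider a tuple in $G$ with $\bar g=w$ and crossing vector $\nn$. Let $W'$ be the group generated by the periodic reflections in the support of $\nn$. We call the tuple \emph{taut} if $W'$ is finite and $\nn=\e_w$ on all infinite orbits. By \S\ref{paths}(a), the second condition says that there are only $\ell_\infty(w)$ non-periodic crossings per period.

Fill in the extended path of a taut tuple by minimal galleries. It lies in one component $\cU$ of the complement of the periodic walls not in $W'$. This component is $w$-stable. It is also $W'$-stable, because each generating reflection exchanges two adjacent chambers of the gallery. So a taut tuple has a datum $(W',W'w,\cU)$.

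Let $\cc(\d)\subseteq\cc(\ch)$ be the span of the tensors of the taut tuples with datum $\d$. It depends only on the conjugacy class of $\d$. Its basis is indexed by the $G_\d$-orbits of these tuples.

Choose representatives $x$ for $G_\d\backslash G$ with $xC\subseteq C_\d$. They define a $G_\d$-equivariant map $p:G\to G_\d$ such that $xC\subseteq p(x)C_\d$ for all $x\in G$. Define
$$p_\d:\cc(\d)\to\cc(\ch_\d)^\cu_\xi,\qquad[g;x_0,\dots,x_m]\mapsto[g;p(x_0),\dots,p(x_m)].$$
On crossing vectors, $p_\d$ is restriction to the walls of $W_\d$. So it preserves the filtrations.

\begin{thm}\label{decomp}
Let $\d$ run over representatives of the conjugacy classes of data. Then
$$\bigoplus_\d\cc(\ch_\d)^\cu_\xi\xleftarrow{\ \oplus p_\d\ }\bigoplus_\d\cc(\d)\hookrightarrow\cc(\ch)$$
are maps of cyclic modules. They are quasi-isomorphisms on the associated graded complexes. Consequently they induce isomorphisms on Hochschild homology and on cyclic homology.
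\end{thm}

\begin{lem}\label{chain}
The module $\cc(\d)$ is stable under the faces, and $p_\d$ commutes with them.
\end{lem}

\begin{proof}
Take a taut tuple with datum $\d$, put $w=\bar g$, and consider $d_m$. We first show that $t_j\in W_\d$ for every fold $j$.

Suppose not, and let $j$ be the first exception. Then $t_j$ is non-periodic, and $u=u_{j-1}\in W_\d$. The chambers
$$x_0C,\dots,x_{m-1}C,\ u_0D_0,\dots,u_{j-1}D_{j-1},\ uD_j,\dots,uD_k=uwx_0C$$
form one period of a $uw$-path. The group $W_\d$ permutes the periodic walls, and the earlier folds only removed periodic crossings. So this path has $\ell_\infty(w)=\ell_\infty(uw)$ non-periodic crossings per period. By \S\ref{paths}(a), it crosses no non-periodic wall twice. But $ut_ju\i$ separates $x_{m-1}C$ from $uD_{j-1}$, and it is crossed again at the next step. This is a contradiction.

Hence $u_k\in W_\d$. The same count, applied to the fully folded gallery, shows that the folded tuples have only $\ell_\infty(\xi)$ non-periodic crossings. Their paths lie in $\cU$, so all their periodic crossings are along walls of $W_\d$.

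Now replace each $D_j$ by the chamber of $W_\d$ containing it, and delete repetitions. The result is a minimal gallery for $W_\d$ from $p(x_m)C_\d$ to $gp(x_0)C_\d$. Its walls are the $t_j\in W_\d$. Whether such an index is a fold depends only on chambers of $W_\d$. So Lemma \ref{fold} produces the same element $\kappa$ for $\ch_\d$ as for $\ch$.

By Lemma \ref{cusp} for $\ch_\d$, the periodic walls crossed by a folded tuple still generate $W_\d$. Thus the folded tuples are taut with datum $\d$, and $p_\d d_m=d_mp_\d$.
\end{proof}

\subsection{Proof of Theorem \ref{decomp}} Both maps commute with degeneracies and cyclic permutations, and with faces by Lemma \ref{chain}. The filtrations are exhaustive and bounded below. So it suffices to consider the associated graded complexes.

The complex $\gr\bigoplus_\d\cc(\d)$ is the sum of those $\cc(\cn)_{g,\nn}$ whose tuples are taut. For any other pair $(g,\nn)$ the stratum is empty, by \S\ref{X}(a) and the definition of $\nn_v$. Those summands are acyclic by Theorem \ref{strata}. This settles the inclusion.

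Fix $\d$, and use primes for objects attached to $W_\d$. The source and the target of $\gr p_\d$ both split according to the $G_\d$-conjugacy classes of pairs $(g,\nn')$. Here $w=\bar g\in\xi$, and the support of $\nn'$ generates $W_\d$. Extend $\nn'$ to a function $\nn$ on $\co_w$, equal to zero on the other finite orbits and to $\e_w$ on the infinite ones.

Let $\mathcal D$ be $\{\le\nn\}$ or $\{<\nn\}$, and let $\mathcal D'$ be the corresponding set for $\nn'$. Let $E^{\mathcal D}_\cU\subseteq E_w^{\mathcal D}$ consist of the paths lying in $\cU$. As in \S\ref{complex}(a), the two summands compute the equivariant homology of the pairs $(E_\cU^{\le\nn},E_\cU^{<\nn})$ and $(E_w'^{\le\nn'},E_w'^{<\nn'})$. The group is in both cases the stabilizer of $(g,\nn')$ in $G_\d$. It is therefore enough to show that $E_\cU^{\mathcal D}\to E_w'^{\mathcal D'}$ is a homology isomorphism.

Let $\cU_w$ be the image of $\cU$ in $V_w$. Put $X_\cU=\{v\in X_w;\ v_0\in\cU_w\}$ and $X_\cU^{\mathcal D}=X_\cU\cap X_w^{\mathcal D}$. Let $\pr$ be induced by the projection $V_w\to V'$. We have a square
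$$\begin{array}{ccc}|E_\cU^{\mathcal D}|&\xrightarrow{\ \cf\ }&X_\cU^{\mathcal D}\\ \big\downarrow&&\big\downarrow{\scriptstyle\pr}\\ |E_w'^{\mathcal D'}|&\xrightarrow{\ \cf\ }&X_w'^{\mathcal D'}.\end{array}$$
It commutes up to homotopy. Indeed, the projection of a step loop is a tame loop in $V'$, and we may move it linearly to its own step loop.

On $X_w^{\mathcal D}$, the periodic roots outside $W_\d$ do not vanish at $v_0$. So $X_\cU^{\mathcal D}$ is open and closed in $X_w^{\mathcal D}$, and its preimage under $\cf$ is $|E_\cU^{\mathcal D}|$. By Proposition \ref{fourier}, both horizontal maps are homology isomorphisms.

Finally, $X_\cU^{\mathcal D}$ is the full preimage of $X_w'^{\mathcal D'}$ under $\pr:X_\cU\to X'_w$, and this map has convex fibers. We claim that it has a continuous section. For $r>0$ it is a linear surjection of eigenspaces. For $r=0$ it maps the $w$-fixed part of $\cU_w$ onto an open convex cone in $(V')^w$. Averaging over the finite group generated by $W_\d$ and $w$ on $V_w$ shows that this cone contains $0$. So the cone is all of $(V')^w$, and a partition of unity gives a section.

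Hence the right vertical map is a homotopy equivalence. The left vertical map is therefore a homology isomorphism.\qed

\section{Cocenter of $\ch$}

\begin{thm}\label{basis}
The elements $T_\Sigma$, $\Sigma\in\Cyc(G_{\min})$, form a $\kk$-basis of $\overline\ch$.
\end{thm}

By Theorem \ref{decomp}, what remains is the cuspidal part of a finite algebra. We treat it by a form of Tits' deformation argument, for which we must let $q$ vary.

\subsection{} Suppose $W$ is finite and $(q,c)$ is arbitrary. Let $Q$ be the quotient of the cocenter of $\ch(q,c)$ by the span of the $T_g$ with $\supp(g)\ne S$. By Corollary \ref{zero}, each elliptic conjugacy class $O\subseteq G$ gives a well-defined element $T_O\in Q$, and these elements span $Q$.

\begin{prop}\label{elliptic}
The elements $T_O$ form a basis of $Q$.
\end{prop}

\begin{proof}
First assume that $G$ is finite. By \S\ref{setup}, all parameters are specializations of universal ones over a polynomial ring $\ZZ[\mathbf q,\mathbf c]$ in finitely many variables. The formation of $Q$ commutes with base change. So it suffices to prove linear independence over $\ZZ[\mathbf q,\mathbf c]$, and hence over the larger ring $A=\CC[[\mathbf q-1,\mathbf c]]$.

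For $K\subseteq S$, let $G_K$ be the preimage of $W_K\rtimes\operatorname{Stab}_\Omega(K)$. Let $H_K$ be the $A$-subalgebra spanned by the $T_g$ with $g\in G_K$. Then
$$Q=\operatorname{coker}\Bigl(\bigoplus_{K\subsetneq S}\overline{H_K}\to\overline{H_S}\Bigr).$$
Each $H_K$ is finite and free over $A$, and reduces to $\CC[G_K]$ modulo the maximal ideal. Lifting matrix units, we see that it is a product of matrix algebras over $A$. So $\overline{H_K}$ has a basis consisting of one rank one idempotent from each factor.

An idempotent matrix over the local ring $A$ has integer trace. In these bases the displayed map is therefore given by an integer matrix. As $A\supset\CC$, its cokernel $Q$ is free.

The rank of $Q$ can be computed modulo the maximal ideal. It is the number of conjugacy classes of $G$ that meet no $G_K$ with $K\subsetneq S$. Every elliptic class has this property, since such a $G_K$ fixes a nonzero vector of $V$. So the rank is at least the number of the spanning elements $T_O$. They are therefore a basis.

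Now let $\Omega$ be arbitrary. For $\t\in\Omega$, let $M_\t$ be the span of the $T_g$ with $\bar g\in W\t$. Let $Q_\t$ be the quotient of $M_\t$ by $[M_1,M_\t]$ and by the $T_g$ with $\supp(g)\neq S$. The algebra is generated by $M_1$ and the invertible elements $T_\omega$, $\omega\in\Omega(1)$. Hence
\[\tag{a}Q=\Bigl(\bigoplus_{\t\in\Omega}Q_\t\Bigr)_{\Omega(1)}.\]

Let $\theta$ be the automorphism of the finite group $W(1)$ given by conjugation by a lift $\dot\t$. The finite group $G'=W(1)\rtimes\langle\theta\rangle$ is of the kind considered in \S\ref{setup}, with the same parameters. The bijection $a\dot\t\mapsto a\theta$ identifies $Q_\t$ with the module $Q'_\theta$ defined for $G'$.

The element $\theta$ acts trivially on $Q'_\theta$, since $hT_\theta\equiv T_\theta h$ for $h\in M_1$. So, by (a) for $G'$, the module $Q'_\theta$ is the summand of $Q'$ supported on $W(1)\theta$. Moreover, the $G'$-classes in this coset are $W(1)$-classes.

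By the finite case, $Q_\t$ has a basis indexed by the elliptic $W(1)$-classes in $W(1)\dot\t$. Each basis vector is the image of any minimal length element of its class. So $\Omega(1)$ permutes these bases. The coinvariants (a) are then free on the orbits, which are the elliptic classes of $G$.
\end{proof}

\subsection{Proof of Theorem \ref{basis}} For any of our filtered complexes $\cc$, there is a natural surjection
$$\phi_\cc:H_0(\gr\cc)\to\gr H_0(\cc).$$
By Corollary \ref{zero}(1), it suffices to show that $\phi_\cc$ is injective for $\cc=\cc(\ch)$.

This property passes to direct sums and to filtered direct summands. It is also invariant under filtered maps that are quasi-isomorphisms on the associated graded complexes, since such maps are quasi-isomorphisms on each step of the filtration. By Theorem \ref{decomp}, we may therefore assume that $W$ is finite and $\cc=\cc(\ch)^\cu$.

In that case $H_0(\cc)=Q$ by Lemma \ref{cusp}. By Corollary \ref{zero}, $H_0(\gr\cc)$ is free on the elliptic classes. So each step of the filtration of $Q$ is spanned by the $T_O$ of length at most the given one. By Proposition \ref{elliptic} the $T_O$ are linearly independent, so $\phi_\cc$ is injective.\qed

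\section{Affine pro-$p$ Hecke algebras}

\subsection{} Let $\tW=\Lambda\rtimes W_0$ be the extended affine Weyl group of a based root datum, with roots $R\subset\Lambda$ and finite simple reflections $S_0$. Let $\nu_w\in\Lambda_\QQ$ be the Newton vector of $w\in\tW$.

For $J\subseteq S_0$, write $\tW_J=\Lambda\rtimes W_J=(W_J)_{\rm aff}\rtimes\Omega_J$. Let $J_{\rm aff}$ be the set of simple reflections of $(W_J)_{\rm aff}$. A \emph{standard pair} \cite[\S6.2]{HN4} is a pair $(J,\G)$ with $\G\subseteq J_{\rm aff}$ and $W_\G$ finite. We consider these pairs up to conjugation of $\G$ by $\Omega_J$.

Let $\Omega_J(\G)$ be the stabilizer of $\G$ in $\Omega_J$. Let $\Omega_J(\G)^+$ be the set of $x\in\Omega_J(\G)$ with $\langle\nu_x,\a^\vee\rangle>0$ for all $\a\in R^+\smallsetminus R_J$. Let $\tilde\ch_{J,\G}$ be the finite pro-$p$ Hecke algebra of $(W_\G\rtimes\Omega_J(\G))(1)$.

\begin{cor}\label{affine}
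We have
$$HH_*(\ch)\cong\bigoplus_{(J,\G)}\ \bigoplus_{x\in\Omega_J(\G)^+}HH_*(\tilde\ch_{J,\G})^\cu_{W_\G x}.$$
\end{cor}

\begin{proof}
We classify the data, identifying chambers with alcoves. For a datum $\d$, all $w\in\xi$ have the same Newton vector $\nu$. After conjugation $\nu$ is dominant, with stabilizer $W_J$ in $W_0$. The periodic walls are those parallel to $\nu$, namely the walls of $(W_J)_{\rm aff}$. Moreover $G_\d\subseteq\tW_J(1)$.

By averaging, $\cU$ contains a point fixed by $W_\d$. The periodic walls through this point are exactly the walls of $W_\d$. Conjugating by $(W_J)_{\rm aff}$, we move the point into the closure of the fundamental alcove $C_J$ of $(W_J)_{\rm aff}$. Then $W_\d=W_\G$ for some $\G\subseteq J_{\rm aff}$, and the alcoves of $(W_J)_{\rm aff}$ in $\cU$ are the $uC_J$ with $u\in W_\G$.

The stabilizer of $(W_\G,\cU)$ in $\tW_J$ is $W_\G\rtimes\Omega_J(\G)$. So $\xi=W_\G x$ for a unique $x\in\Omega_J(\G)^+$. Conversely, every triple $(J,\G,x)$ of this form gives a datum.

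Since $\Omega_J$ is abelian, the whole group $W_\G\rtimes\Omega_J(\G)$ fixes $\xi$, and so $\ch_\d=\tilde\ch_{J,\G}$. For the same reason, two triples give conjugate data exactly when they have the same $J$ and $x$ and their sets $\G$ are $\Omega_J$-conjugate. Now apply Theorem \ref{decomp}.
\end{proof}

The rigid and non-rigid parts of the cocenter, which enter the supersingularity criterion of \cite[\S7]{HN4}, are spanned by the $T_\Sigma$ with central and non-central Newton vector respectively. By Theorem \ref{basis} these spanning sets are bases, and $\overline\ch$ is the direct sum of the two parts.

\end{document}
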